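# The bi-Laplacian with Wentzell boundary conditions on Lipschitz domains: the sharp $L^p$ range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kunze and Ploß proved that $\Delta(\alpha\Delta)$ with Wentzell boundary conditions generates a holomorphic semigroup on $L^2(\Omega)\times L^2(\Gamma)$ for every bounded Lipschitz domain $\Omega\subset\mathbb R^d$. We extend this to $L^p$. For Hölder continuous $\alpha$ and $d\le6$, generation holds for $3/2\le p\le 3$, and it fails for every other $p$ on a suitable $C^1$ domain. For measurable $\alpha$ and any $d$, it holds for $p$ near $2$, and no $p\neq2$ works for all $\alpha$. We also determine exactly which fractional power domains consist of Hölder continuous functions.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and surface measure $\mathcal H$. Let $\alpha\in L^\infty(\Omega)$ and $\beta,\gamma\in L^\infty(\Gamma)$ be real, with $\alpha$ and $\beta$ bounded below by a positive constant. Put
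$$d\mu=dx+\beta^{-1}d\mathcal H,\qquad \mathbb L^p=L^p(\overline\Omega,\mu)\cong L^p(\Omega)\times L^p(\Gamma).$$
Functions in $H^1(\Omega)$ are regarded as elements of $\mathbb L^2$ through their traces. Let $V=D(\Delta_N)$ be the domain of the Neumann Laplacian. Let $A$ be the operator in $\mathbb L^2$ associated with the form
$$\mathfrak a(u,\varphi)=\int_\Omega\alpha\,\Delta u\,\overline{\Delta\varphi}\,dx+\int_\Gamma\gamma u\bar\varphi\,d\mu,\qquad u,\varphi\in V .$$
It governs the problem
$$\partial_tu+\Delta(\alpha\Delta u)=0\ \text{ in }\Omega,\qquad \partial_tu-\beta\partial_\nu(\alpha\Delta u)+\gamma u=0,\quad\partial_\nu u=0\ \text{ on }\Gamma .$$

### Previous results

Denk, Kunze and Ploß [DKP] proved that $-A$ is self-adjoint, has compact resolvent and generates a holomorphic semigroup on $\mathbb L^2$, and they identified $D(A)$. They also showed that $D(A^k)$ consists of Hölder continuous functions for some $k=k(d)$. Their proof gives $k=1$ for $d\le5$. Ploß [P] extended the $\mathbb L^2$ theory and the Hölder regularity to $\operatorname{div}Q\nabla$ in place of $\Delta$. Both papers point out that the usual passage to $L^p$ is unavailable, because the Beurling–Deny criteria fail.

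There are $L^p$ results for second-order Wentzell problems [AMPR, BtE] and for fourth-order operators on networks [GM]. There are also $L^p$ results for higher-order dynamic boundary problems on smooth domains or half-spaces [DPZ, DPRS]. The recent paper [CEM] treats a related model in $L^2$ on $C^4$ domains. To my knowledge, no generation result for $A$ on Lipschitz domains was known for any $p\ne2$.

### New results

Call $p\in(1,\infty)$ *admissible* if $e^{-tA}$ extends consistently to a $C_0$-semigroup on $\mathbb L^p$ that is holomorphic of angle $\pi/2$. Put
$$\tau=\Big|\frac1p-\frac12\Big|,\qquad \tau_d=\frac1{2\max\{3,d-4\}}.$$

**Theorem 1 (generation).**

(a) There is $\varepsilon>0$, depending only on $\Omega$ and the upper and lower bounds of $\alpha$, such that every $p$ with $\tau<\varepsilon$ is admissible.

(b) If $\alpha\in C(\overline\Omega)$, every $p$ with $\tau<\tau_d$ is admissible.

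(c) If $\alpha$ is Hölder continuous and $d\ne7$, every $p$ with $\tau\le\tau_d$ is admissible. For $2\le d\le6$ this is the range $3/2\le p\le3$.

**Theorem 2 (sharpness).** Let $d\ge2$, $\beta=1$ and $\gamma=0$.

(a) There is a bounded $C^1$ domain on which, with $\alpha=1$,
$$\sup_{0<t\le1}\|e^{-tA}\|_{\mathbb L^p\to\mathbb L^p}=\infty\tag{1.1}$$
for every $p\in[1,\infty]\setminus[3/2,3]$.

(b) Suppose $\Gamma$ contains a flat piece. For every $p\ne2$ there is a coefficient $\alpha$, taking only two values, for which (1.1) holds.

So Theorem 1(a) cannot be improved to an interval independent of $\alpha$, in any dimension. The range for Hölder coefficients is optimal for $d\le6$, and optimal up to its endpoints for $d=7$. I do not know whether $\tau_d$ is optimal for $d\ge8$.

The third theorem is the sharp form of the Hölder regularity theorem of [DKP]. It needs no continuity of the coefficients.

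**Theorem 3 (smoothing).** Let $s_d=\max\{d/8,(d-1)/6\}$, and fix $\omega$ with $A+\omega\ge1$. Then
$$\|e^{-tA}\|_{\mathbb L^2\to\mathbb L^\infty}\asymp t^{-s_d}\qquad(0<t\le1).$$
If $s>s_d$, then $D((A+\omega)^s)\hookrightarrow C^\varkappa(\overline\Omega)$ for some $\varkappa>0$. If $0<s\le s_d$, then $D((A+\omega)^s)\not\subset\mathbb L^\infty$. In particular, $D(A)$ consists of Hölder continuous functions if and only if $d\le6$.

### Method

The resolvent equation has two length scales, $|\lambda|^{-1/3}$ at the boundary and $|\lambda|^{-1/4}$ in the interior. Between them, solutions behave like those of the clamped plate problem. The range of $p$ is governed by the decay of energy across this gap.

On a Lipschitz domain, $V$ is not stable under multiplication by smooth cutoffs. We therefore use a weighted form of the mixed formulation of Ciarlet and Raviart [CR]. We also use Davies' exponential weights [D], Widman's hole filling [W], Savaré's translation argument [Sa] and Kondrat'ev's Mellin transform method [K]. The comparison with the clamped problem is in the spirit of boundary layer estimates in homogenization [Sh].

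### Notation and quoted facts

Let $\delta(x)=\operatorname{dist}(x,\Gamma)$ and $\Omega_t=\{x\in\Omega:\delta(x)<t\}$. For $S\subset\overline\Omega$ let $S^t=\{x\in\Omega:\operatorname{dist}(x,S)<t\}$. We write $\|\cdot\|_S$ for the $L^2$ norm on a subset $S$ of $\Omega$ or of $\Gamma$, and $\|\cdot\|=\|\cdot\|_\Omega$. The norm of $\mathbb L^p$ is $\|\cdot\|_p$.

Fix smooth cutoffs $0\le\chi_t\le1$ on $\mathbb R^d$ with $\chi_t=1$ on $\{\delta\le t\}$, $\chi_t=0$ on $\{\delta\ge2t\}$ and $|\nabla^k\chi_t|\lesssim t^{-k}$.

**(F1)** [DKP, Theorem 4.1 and Corollary 4.2]. We have $u\in D(A)$ and $Au=f$ if and only if $u\in V$, $w=\alpha\Delta u\in H^1(\Omega)$, and
$$-\int_\Omega\nabla w\cdot\nabla\bar\varphi+\int_\Gamma\gamma u\bar\varphi\,d\mu=\int f\bar\varphi\,d\mu\qquad(\varphi\in H^1(\Omega)).$$

**(F2)** For $S\subset\Gamma$, $0<t\le1$ and $v\in H^1(\Omega)$,
$$\|v\|_S^2\lesssim t^{-1}\|v\|_{S^t}^2+t\|\nabla v\|_{S^t}^2 .$$
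This trace inequality follows by integrating along vertical segments in Lipschitz charts.

**(F3)** Hardy's inequality [G, §1.4.4]. Put $e(v)=|\nabla^2v|^2+\delta^{-2}|\nabla v|^2+\delta^{-4}|v|^2$. Then $\int_\Omega e(v)\lesssim\|\nabla^2v\|^2=\|\Delta v\|^2$ for $v\in H_0^2(\Omega)$.

**(F4)** [D, §3.2; N]. The Neumann heat kernel $k_t$ is continuous on $\overline\Omega\times\overline\Omega$, and
$$0\le k_t(x,y)\lesssim\max\{1,t^{-d/2}\}e^{-c|x-y|^2/t}.$$
Moreover, there is $\varkappa_0>0$ such that $\|u\|_{C^{\varkappa_0}(\overline\Omega)}\lesssim\|u\|+\|\Delta u\|_{L^\infty(\Omega)}$ for $u\in V$.

## 2. A weighted mixed formulation

Until the last paragraph of Section 5 we take $\gamma=0$. Fix $\vartheta<\pi$, and let $|\arg\lambda|\le\vartheta$ with $|\lambda|$ large. Implicit constants are independent of $\lambda$. Put
$$\rho=|\lambda|^{-1/3},\qquad R=|\lambda|^{-1/4},\qquad \ell=\min\{R,\max\{\rho,\delta\}\}.$$
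Then $\rho=R^{4/3}$ and $|\nabla\ell|\le1$. On $V$ define
$$b(u,\varphi)=\mathfrak a(u,\varphi)+\lambda\int u\bar\varphi\,d\mu,\qquad E(u)=\|\Delta u\|+|\lambda|^{1/2}\|u\|_2 .$$
Then $|b(u,\varphi)|\lesssim E(u)E(\varphi)$ and $|b(u,u)|\gtrsim E(u)^2$. By (F2) with $t=\rho$,
$$|\lambda|^{1/2}\|u\|_2\lesssim\|\ell^{-2}u\|+\|\ell^{-1}\nabla u\|\qquad(u\in H^1(\Omega)).\tag{2.1}$$

**Lemma 2.1.** For $u\in V$ we have $(1-\chi_\rho)u\in H^2_0(\Omega)$, $\chi_\rho u\in V$, and
$$E(\chi_\rho u)+\|\ell^{-2}u\|+\|\ell^{-1}\nabla u\|\lesssim E(u).$$

*Proof.* The two membership statements follow from interior regularity and $H_0^2\subset V$.

Let $u^0$ be the extension of $u$ by zero, and put $v=(1-\rho^2\Delta)^{-1}u^0$ on $\mathbb R^d$. For $g\in L^2(\mathbb R^d)$ of norm one, let $\varphi=(1-\rho^2\Delta)^{-1}g$. Green's formula gives
$$\int_{\mathbb R^d}g\,\Delta v=\int_\Omega u\,\Delta\varphi=\int_\Omega\varphi\,\Delta u+\int_\Gamma u\,\partial_\nu\varphi\,d\mathcal H .$$
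We have $\|\nabla^k\varphi\|\lesssim\rho^{-k}$ for $k\le2$, so (F2) gives $\|\nabla\varphi\|_\Gamma\lesssim\rho^{-3/2}=|\lambda|^{1/2}$. Since $v-u^0=\rho^2\Delta v$, we obtain
$$\|\nabla^2v\|_{L^2(\mathbb R^d)}+\rho^{-2}\|v-u^0\|_{L^2(\mathbb R^d)}\lesssim E(u).$$

Cover $\Omega_{4\rho}$ by boundedly overlapping balls $B$ of radius $5\rho$ centred on $\Gamma$. Each $B\setminus\Omega$ contains a ball of radius $c\rho$. Approximating $v$ by an affine function on $B$ therefore gives
$$\|v\|_{L^2(B)}\lesssim\rho^2\|\nabla^2v\|_{L^2(B)}+\|v\|_{L^2(B\setminus\Omega)}.$$
Outside $\Omega$ we have $v=v-u^0$. Summing over the balls yields $\|u\|_{\Omega_{4\rho}}\lesssim\rho^2E(u)$.

Testing $\int\nabla u\cdot\nabla\bar\psi=-\int\Delta u\,\bar\psi$ with $\psi=\chi_{2\rho}^2u$ now gives $\|\nabla u\|_{\Omega_{2\rho}}\lesssim\rho E(u)$. These two bounds control $E(\chi_\rho u)$ and the weighted norms of $\chi_\rho u$.

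For $z=(1-\chi_\rho)u$ it follows that $E(z)\lesssim E(u)$. Its weighted norms are bounded using $\ell^{-1}\le\delta^{-1}+R^{-1}$, (F3), and $\|\nabla z\|^2\le\|z\|\|\Delta z\|$. ∎

Let $X=H^1(\Omega)\times H^1(\Omega)$. For $U=(u,w)$ and $\Phi=(\varphi,\psi)$ in $X$ put
$$JU=(\ell^{-2}u,\ \ell^{-1}\nabla u,\ w,\ \ell\nabla w)\in L^2(\Omega;\mathbb C^{2d+2}),$$
$$\mathcal B_\lambda(U,\Phi)=\lambda\int u\bar\varphi\,d\mu-\int_\Omega\big(\nabla w\cdot\nabla\bar\varphi+\nabla u\cdot\nabla\bar\psi+\alpha^{-1}w\bar\psi\big).$$
By (2.1), $|\mathcal B_\lambda(U,\Phi)|\lesssim\|JU\|\|J\Phi\|$. Also $\overline{\mathcal B_\lambda(U,\Phi)}=\mathcal B_{\bar\lambda}(\Phi,U)$. By (F1), the equations $(\lambda+A)u=f$, $w=\alpha\Delta u$ are equivalent to
$$\mathcal B_\lambda(U,\Phi)=\int f\bar\varphi\,d\mu\qquad(\Phi\in X).\tag{2.2}$$

**Lemma 2.2.** If $|\mathcal B_\lambda(U,\Phi)|\le\|J\Phi\|$ for all $\Phi\in X$, then $\|JU\|\lesssim1$.

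*Proof.* Let $u_0\in H^1(\Omega)$ solve
$$\int_\Omega\big(\nabla u_0\cdot\nabla\bar\psi+2\ell^{-2}u_0\bar\psi\big)=-\mathcal B_\lambda(U,(0,\psi))\qquad(\psi\in H^1(\Omega)).$$
Put $x=\|\ell^{-1}\nabla u_0\|$ and $y=\|\ell^{-2}u_0\|$. The choice $\psi=\ell^{-2}u_0$ gives $x^2-2xy+2y^2\lesssim x+y$. Hence $x+y\lesssim1$.

The defining equation shows that $u_1=u-u_0$ belongs to $V$ and that $w=\alpha(\Delta u_1+2\ell^{-2}u_0)$. Therefore
$$\mathcal B_\lambda(U,(u_1,0))=b(u_1,u_1)+2\int_\Omega\alpha\ell^{-2}u_0\overline{\Delta u_1}+\lambda\int u_0\bar u_1\,d\mu .$$
Lemma 2.1 and (2.1) give $E(u_1)^2\lesssim E(u_1)$. By Lemma 2.1 again, the first three components of $JU$ are bounded. Finally, $\Phi=(\ell^2w,0)$ gives $\|\ell\nabla w\|^2\lesssim1+\|\ell\nabla w\|$. ∎

The lemma also applies to $\bar\lambda$, so $\mathcal B_\lambda$ induces an isomorphism of $X$ onto its antidual. For $h\in L^2(\Omega;\mathbb C^{2d+2})$ define
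$$G_\lambda h=JU,\qquad\text{where}\quad\mathcal B_\lambda(U,\Phi)=\langle h,J\Phi\rangle\quad(\Phi\in X).$$
Then $\|G_\lambda\|\lesssim1$ and $G_\lambda^*=G_{\bar\lambda}$. We usually drop the index $\lambda$.

For a real Lipschitz function $\eta$,
$$\begin{aligned}\mathcal B(\eta U,\Phi)-\mathcal B(U,\eta\Phi)&=\int_\Omega\nabla\eta\cdot(\bar\varphi\nabla w-w\nabla\bar\varphi+\bar\psi\nabla u-u\nabla\bar\psi)\\&=\langle h_\eta,J\Phi\rangle,\qquad\text{with }\ |h_\eta|\le\ell|\nabla\eta||JU| .\end{aligned}\tag{2.3}$$
Likewise $|J(\eta U)-\eta JU|\le\ell|\nabla\eta||JU|$.

Let $h$ be supported in $S$, let $JU=Gh$, and take $\eta=\exp(c\operatorname{dist}(\cdot,S)/R)$. Then $\ell|\nabla\eta|\le c\eta$, so Lemma 2.2 gives $\|\eta JU\|\lesssim\|h\|+c\|\eta JU\|$. For a small fixed $c>0$ we conclude that
$$\|1_TG1_S\|\lesssim e^{-c\operatorname{dist}(S,T)/R}.\tag{2.4}$$

## 3. Decay between the two scales

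We first treat the clamped problem.

**Lemma 3.1.** Let $\rho\le t\le r\le R$. Suppose $v\in H_0^2(\Omega)$ satisfies $b(v,\varphi)=0$ for all $\varphi\in H_0^2(\Omega)$ vanishing outside $\Omega_r$. Then
$$I(t):=\int_{\Omega_t}e(v)\lesssim(t/r)^{2\sigma}\|\Delta v\|^2$$
holds in each of the following cases:

1. for some $\sigma\in(0,\frac12]$ depending only on $\Omega$ and the bounds of $\alpha$;
2. for every $\sigma\in(0,\frac12)$, if $\alpha\in C(\overline\Omega)$;
3. for $\sigma=\frac12$, if $\alpha$ is Hölder continuous.

*Proof.* By (F3), $I(r)\lesssim\|\Delta v\|^2$. Write $\mathfrak a(v)=\mathfrak a(v,v)$.

*Case 1.* For $2s\le r$, testing with $\chi_sv$ gives
$$\mathfrak a(\chi_sv)=\mathfrak a(\chi_sv-v,\chi_sv)-\lambda\int_\Omega\chi_s|v|^2 .$$
The first term on the right is an integral over $\Omega_{2s}\setminus\Omega_s$. By (F3),
$$I(s)\le C_0\big(I(2s)-I(s)\big)+C_0(s/R)^4I(2s),$$
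where $C_0$ depends only on $\Omega$ and the bounds of $\alpha$. If $s\le c_0r$ with $c_0$ small, then $I(s)\le\frac{C_0+1/2}{C_0+1}I(2s)$. Iteration proves case 1.

*Cases 2 and 3.* Let $\omega_\alpha$ be the modulus of continuity of $\alpha$. We claim that
$$I(h)\le C_1\big(h/s+\omega_\alpha(R)\big)I(s)\qquad(0<h\le s\le r).\tag{3.1}$$

There is $Y\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ such that $x+hY(x)\notin\overline\Omega$ for all small $h$ and all $x\in\Omega_h$. It is obtained by gluing large multiples of the outward vertical directions of the Lipschitz charts with a partition of unity.

Let $2s\le r$ and $h\le c_1s$ with $c_1$ small, and put $\Theta(x)=x+h\chi_s(x)Y(x)$. This is a diffeomorphism of $\mathbb R^d$, equal to the identity on $\{\delta\ge2s\}$, and
$$|\Theta(x)-x|\le R,\qquad|D\Theta-\mathrm{Id}|\lesssim h/s,\qquad|D^2\Theta|\lesssim h/s^2 .$$
Extend $v$ by zero and put $\tilde v=(v\circ\Theta)|_\Omega$. Then $\tilde v=0$ on $\Omega_h$ and $\tilde v=v$ outside $\Omega_{2s}$. In particular $\tilde v-v$ is an allowed test function. The chain rule and a change of variables give
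$$\mathfrak a(\tilde v)-\mathfrak a(v)\le C\big(h/s+\omega_\alpha(R)\big)I(2s),\qquad\|\tilde v-v\|\lesssim h\|\nabla v\|_{\Omega_{2s}} .$$
By the equation for $v$,
$$\mathfrak a(\tilde v-v)=\mathfrak a(\tilde v)-\mathfrak a(v)+2\operatorname{Re}\Big(\lambda\int_\Omega v\,\overline{(\tilde v-v)}\Big).$$
The last term is at most $C|\lambda|hs^3I(2s)\le C(h/s)I(2s)$. By (F3),
$$I(h)=\int_{\Omega_h}e(\tilde v-v)\lesssim\mathfrak a(\tilde v-v).$$
Replacing $2s$ by $s$, we obtain (3.1) for small $h/s$. For the remaining values of $h/s$ it is trivial.

In case 2, fix $q\in(0,1)$ with $2C_1q\le q^{2\sigma}$. For large $|\lambda|$ we have $\omega_\alpha(R)\le q$, so $I(qs)\le q^{2\sigma}I(s)$. Now iterate.

In case 3, let $\omega_\alpha(R)\lesssim R^\varkappa$, fix an integer $n\ge1/(3\varkappa)$, and put $q=(t/r)^{1/n}$. Since $t/r\ge\rho/R=R^{1/3}$, we have $q\ge R^\varkappa$. Hence $I(qs)\le CqI(s)$, and $n$ steps give $I(t)\le C^n(t/r)I(r)$. ∎

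From now on, $\sigma$ is an exponent for which Lemma 3.1 holds.

**Proposition 3.2.** For $0<t\le r$,
$$\|1_{\{\ell\le t\}}\,G\,1_{\{\ell\ge r\}}\|\lesssim(t/r)^\sigma .$$

*Proof.* We may assume $\rho\le t$ and $4t\le r\le R$. The two sets are then $\{\delta\le t\}$ and $\{\delta\ge r\}$. Let $JU=Gh$, where $\|h\|=1$ and $h=0$ on $\Omega_r$. Then $\|JU\|\lesssim1$, and $\mathcal B(U,\Phi)=0$ whenever $\Phi$ vanishes outside $\Omega_r$.

Put $\chi=\chi_{r/2}$ and $\tilde u=\chi u$. Test with $(0,\chi\psi)$ and use that $\nabla\chi=0$ near $\Gamma$. This gives
$$\tilde u\in V,\qquad\Delta\tilde u=\chi w/\alpha+2\nabla\chi\cdot\nabla u+u\Delta\chi,\qquad E(\tilde u)\lesssim1 .$$
If $\varphi\in V$ vanishes outside $\Omega_{r/2}$, then $b(\tilde u,\varphi)=\mathcal B(U,(\varphi,0))=0$.

Let $v\in H^2_0$ solve $b(v,\varphi)=b(\tilde u,\varphi)$ for all $\varphi\in H_0^2$. Then $E(v)\lesssim1$, and Lemma 3.1 gives $I(2t)\lesssim(t/r)^{2\sigma}$.

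Put $z=\tilde u-v$. Since $(1-\chi_\rho)z\in H_0^2$ and $\chi_\rho z$ vanishes outside $\Omega_{r/2}$,
$$b(z,z)=b(z,\chi_\rho z)=-b(v,\chi_\rho z).$$
By Lemma 2.1, $E(z)^2\lesssim I(2\rho)^{1/2}E(z)$. Hence $E(z)\lesssim(t/r)^\sigma$.

On $\Omega_{2t}$ we have $u=v+z$, $w=\alpha\Delta u$ and $\ell\ge\delta$. Lemma 2.1 therefore yields
$$M:=\|\ell^{-2}u\|_{\Omega_{2t}}+\|\ell^{-1}\nabla u\|_{\Omega_{2t}}+\|w\|_{\Omega_{2t}}\lesssim(t/r)^\sigma .$$
Finally test with $(\chi_t^2\ell^2w,0)$, and apply (2.1) to $\chi_tu$ and to $\chi_t\ell^2w$. As $|\nabla(\chi_t\ell)|\lesssim1$, this gives $\|\chi_t\ell\nabla w\|^2\lesssim M^2+M\|\chi_t\ell\nabla w\|$. Thus $\|\chi_t\ell\nabla w\|\lesssim M$. ∎

The next estimate gains a factor at the source and another at the target.

**Proposition 3.3.** Let $s,t\le R$. Let $S,T\subset\Omega$ be measurable, with $s/4\le\ell\le2s$ on $S$ and $t/4\le\ell\le2t$ on $T$. Put $r=s+t+\operatorname{dist}(S,T)$. Then
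$$\|1_TG1_S\|\lesssim\Big(\frac{st}{r^2}\Big)^\sigma e^{-cr/R}.$$

*Proof.* If $\operatorname{dist}(S,T)\le s+t$, then $r\le4R$ and $st/r^2\asymp\min\{s/t,t/s\}$. The claim follows from Proposition 3.2, its adjoint, or the boundedness of $G$.

Otherwise put $r'=\min\{r,R\}/6$, so that $\operatorname{dist}(S^{r'},T^{r'})\ge r/6$. We first show that
$$\|Gh\|_T\lesssim(t/r')^\sigma\|Gh\|_{T^{r'}}\qquad\text{if }h=0\text{ on }T^{r'}.\tag{3.2}$$
This is trivial if $r'\le2t$, so let $r'>2t$. Put $JU=Gh$ and $\eta=(1-\operatorname{dist}(\cdot,T)/r')_+$. By (2.3),
$$J(\eta U)=Gh_\eta,\qquad|h_\eta|\le(\ell/r')\,|JU|\,1_{T^{r'}} .$$
Also $J(\eta U)=JU$ a.e. on $T$, and $\ell\le2r'$ on $T^{r'}$. Split $h_\eta$ according to the sets $\{\ell\le2t\}$ and $\{2^kt<\ell\le2^{k+1}t\}$, $k\ge1$. Proposition 3.2 gives
$$\|JU\|_T\lesssim\sum_{k\ge0,\ 2^kt\le2r'}2^{-k\sigma}\,\frac{2^kt}{r'}\,\|JU\|_{T^{r'}}\lesssim(t/r')^\sigma\|JU\|_{T^{r'}} .$$

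Apply (3.2) to $G$ at $T$, then to $G^*$ at $S$, and then use (2.4):
$$\|1_TG1_S\|\lesssim\Big(\frac{st}{r'^2}\Big)^\sigma\|1_{T^{r'}}G1_{S^{r'}}\|\lesssim\Big(\frac{st}{r'^2}\Big)^\sigma e^{-cr/(6R)} .$$
Since $r/r'\lesssim1+r/R$, the claim follows with a smaller $c$. ∎

## 4. A local estimate

For $x_0\in\overline\Omega$ and $0<r\le1$ put $Q_r=\overline\Omega\cap B(x_0,r)$ and $dm_r=r^{-d}dx+r^{1-d}d\mathcal H$.

**Lemma 4.1.** Let $v\in H^1(\Omega)$ have $\Delta v\in L^2(\Omega)$ and weak normal derivative $\partial_\nu v\in L^2(\Gamma)$. Put $g=-r^2\Delta v$ in $\Omega$ and $g=r\partial_\nu v$ on $\Gamma$. If $2\le q\le p\le\infty$ and $\frac1q-\frac1p<\frac1{d-1}$, then
$$\|v\|_{L^p(Q_r,m_r)}\lesssim\big\||v|+|g|\big\|_{L^q(Q_{2r},m_r)}+r^{1-d/2}\|\nabla v\|_{\Omega\cap Q_{2r}},$$
uniformly in $x_0$ and $r$.

*Proof.* By (F4), for every $\epsilon\in(0,1)$,
$$K(x,y):=r^{d-2}\int_0^\infty e^{-t/r^2}k_t(x,y)\,dt\lesssim\Big(\frac r{|x-y|}\Big)^{d-2+\epsilon}.$$
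Take $\eta\in C_c^\infty(B(x_0,2r))$ with $\eta=1$ on $B(x_0,3r/2)$ and $|\nabla^k\eta|\lesssim r^{-k}$. The product rule gives, for $\varphi\in H^1(\Omega)$,
$$\int_\Omega\big(\nabla(\eta v)\cdot\nabla\varphi+r^{-2}\eta v\varphi\big)=r^{d-2}\int(g_1+g_2)\varphi\,dm_r,$$
where $|g_1|\lesssim(|v|+|g|)1_{Q_{2r}}$ and $g_2=-2r^2\,1_\Omega\nabla\eta\cdot\nabla v$.

Insert $\varphi=\int_h^\infty e^{-t/r^2}k_t(x,\cdot)\,dt$. The left side becomes $e^{-h/r^2}e^{h\Delta_N}(\eta v)(x)$, which tends to $\eta v$ in $H^1(\Omega)$ as $h\to0$. Therefore
$$|v(x)|\le\int K(x,y)\big(|g_1|+|g_2|\big)(y)\,dm_r(y)\qquad\text{for $m_r$-a.e. }x\in Q_r .$$

The support of $g_2$ has distance at least $r/2$ from $Q_r$, so $g_2$ contributes at most the gradient term. For $g_1$, define $n$ by $\frac1n=1-\frac1q+\frac1p$, and choose $\epsilon$ with $n(d-2+\epsilon)<d-1$. We have $m_r(B(x,h))\lesssim(h/r)^{d-1}$ for $h\le4r$. Hence $K$ is bounded in $L^n(Q_{2r},m_r)$ in each variable, uniformly in the other. Young's inequality for integral operators finishes the proof. ∎

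In particular, let $u\in V$ and $U=(u,\alpha\Delta u)$, and suppose $\ell\asymp r$ on $Q_{3r}$. Lemma 4.1 and (F2) give
$$\|u\|_{L^p(Q_r,m_r)}\lesssim r^{2-d/2}\|JU\|_{\Omega\cap Q_{3r}}\qquad\text{if }0\le\tfrac12-\tfrac1p<\tfrac1{d-1}.\tag{4.1}$$

## 5. Proof of Theorem 1

Let $p\ge2$. In each part of the theorem, Lemma 3.1 provides $\sigma\le\frac12$ with
$$3\tau\le\sigma,\qquad(d-4)\tau\le\sigma,\qquad(d-1)\tau<2\sigma .\tag{5.1}$$
We show that $\mathcal R=\lambda(\lambda+A)^{-1}$ is then bounded on $\mathbb L^p$, uniformly in $\lambda$.

**Layers.** Partition $\overline\Omega$ into $\Gamma$ and the sets $L_s=\{x\in\Omega:s/2<\ell(x)\le s\}$, where $s=2^{-j}R\ge\rho$ and $j\ge0$. Give $L_s$ the scale $s$ and the density $\theta=1$. Give $\Gamma$ the scale $s=\rho$ and the density $\theta=1/\rho$. Put $\kappa=|\lambda|^{1/2}s^2\theta^{1/2}$. Thus $\kappa=(s/R)^2$ for $L_s$, and $\kappa=1$ for $\Gamma$.

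Fix a source layer $L$ with parameters $s,\theta,\kappa$ and a target layer $L'$ with parameters $t,\theta',\kappa'$. Let $S\subset L$ and $T\subset L'$. Let $f\in\mathbb L^p$ be supported in $S$, and put $u=(\lambda+A)^{-1}f$ and $U=(u,\alpha\Delta u)$.

**The source.** By Hölder's inequality, and by (F2) if $L=\Gamma$,
$$\Big|\int f\bar\varphi\,d\mu\Big|\lesssim s^2\theta^{1/2}\mu(S)^\tau\|f\|_p\,\|J\Phi\|_{S^{s/4}} .$$
By (2.2) and the Riesz representation theorem, $JU=Gh$ for some $h$ supported in $S^{s/4}$ with
$$\|h\|\lesssim s^2\theta^{1/2}\mu(S)^\tau\|f\|_p .$$
If $r\ge s$ and $\operatorname{diam}S\lesssim r$, then $\mu(S)\lesssim\theta sr^{d-1}(1+r/R)$. The last factor is needed only for $L_R$.

**The target.** Cover $T$ by balls of radius $t/12$, centred in $T$, whose triples have bounded overlap. On $L'$ we have $\mu\asymp\theta't^dm_{t/12}$. Sum (4.1) over the balls. Since $p\ge2$, we get
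$$\|1_Tu\|_p\lesssim t^2\theta'^{1/2}(\theta't^d)^{-\tau}\|JU\|_{T^{t/4}} .$$

Now suppose that $r\ge s+t$, $\operatorname{diam}S\lesssim r$ and $s+t+\operatorname{dist}(S,T)\gtrsim r$. Apply Proposition 3.3 to $S^{s/4}$ and $T^{t/4}$. The exponential absorbs $(1+r/R)^\tau$, and we obtain
$$\|1_T\mathcal R1_S\|_{p\to p}\lesssim N(r):=\kappa\kappa'\Big(\frac{st}{r^2}\Big)^\sigma\Big(\frac{\theta sr^{d-1}}{\theta't^d}\Big)^\tau .\tag{5.2}$$

**Summation over distances.** Take nested dyadic grids of side lengths $r_k=2^k(s+t)$, $k\ge0$. Call two cubes of the same grid neighbours if their closures meet. Then $\mathbb R^d\times\mathbb R^d$ is the disjoint union of the products of

- neighbouring cubes of level $0$, and
- non-neighbouring cubes of level $k\ge0$ whose parents are neighbours.

Estimate (5.2), with $r=r_k$, applies to each such pair, intersected with $L$ and $L'$. At each level, every cube occurs in a bounded number of pairs. Hence level $k$ contributes at most $CN(r_k)$ to the operator norm. Since $(d-1)\tau<2\sigma$,
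$$\|1_{L'}\mathcal R1_L\|_{p\to p}\lesssim\sum_{k\ge0}N(r_k)\lesssim N(\max\{s,t\}).$$

**Summation over layers.** Using $\rho=R^{4/3}$, we compute:

| source → target | $N(\max\{s,t\})$ |
|---|---|
| $\Gamma\to\Gamma$ | $1$ |
| $\Gamma\to L_t$ | $(t/R)^{2-\sigma-\tau}\,R^{(\sigma-3\tau)/3}$ |
| $L_s\to\Gamma$ | $(s/R)^{2-\sigma+d\tau}\,R^{(\sigma-(d-4)\tau)/3}$ |
| $L_s\to L_t$, $s\le t$ | $(s/R)^{2+\sigma+\tau}\,(t/R)^{2-\sigma-\tau}$ |
| $L_s\to L_t$, $s\ge t$ | $(s/R)^{2-\sigma+d\tau}\,(t/R)^{2+\sigma-d\tau}$ |

By (5.1), the two separate powers of $R$ have nonnegative exponents. All exponents of $s/R$ and $t/R$ are positive, since $\sigma,\tau\le\frac12$ and $d\tau<d/(d-1)\le2$. Summing the geometric series gives $\|\mathcal R\|_{p\to p}\lesssim1$.

**Generation.** This bound holds for large $|\lambda|$ in every sector $|\arg\lambda|\le\vartheta<\pi$. As $\mathbb L^p$ is reflexive, the part of $-A$ in $\mathbb L^p$ is densely defined and generates a holomorphic $C_0$-semigroup of angle $\pi/2$. This semigroup is consistent with $e^{-tA}$ because the resolvents are consistent. A general $\gamma$ adds multiplication by $\gamma1_\Gamma$, which is a bounded perturbation on $\mathbb L^p$. The case $p<2$ follows by taking adjoints. ∎

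## 6. Proof of Theorem 2

By duality and interpolation it suffices to consider $2<p<\infty$. If (1.1) fails, the Laplace transform gives
$$\lambda\|u\|_p\le C\|(\lambda+A)u\|_p\tag{6.1}$$
for all large $\lambda>0$ and all $u\in D(A)$ with $(\lambda+A)u\in\mathbb L^p$. We contradict (6.1). Write $x=(x',y)$ with $y=x_d$.

### Part (a)

On a corrugated boundary, boundary values of size $\rho$ can produce a slope of size one in the interior, despite the condition $\partial_\nu u=0$. We construct such functions.

**A cell problem.** For $0<\epsilon\le1$ let
$$H_\epsilon=\{(\xi,y)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R:\ y>\epsilon\cos\xi\}.$$
We claim that for each smooth $g$ on $\partial H_\epsilon$ there is a smooth $Z$ on $\overline{H_\epsilon}$ with
$$\Delta^2Z=0,\qquad\partial_\nu Z=g,$$
such that each $\|\nabla^jZ\|_\infty$, $j\ge0$, is bounded in terms of $j$, $\epsilon$ and finitely many derivatives of $g$.

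The function $Z_0=-\frac12ye^{-y}\cos\xi$ satisfies $\Delta Z_0=e^{-y}\cos\xi$. So it is biharmonic, and
$$\int_{\partial H_\epsilon}\partial_\nu Z_0=\int_0^{2\pi}e^{-\epsilon\cos\xi}\cos\xi\,d\xi<0 .$$
Choose $c$ so that $g-c\,\partial_\nu Z_0$ has mean zero. By Lax–Milgram there is a harmonic $Z_1$ of finite Dirichlet integral with these Neumann data. Normalize it to have mean zero on $H_\epsilon\cap\{y<3\}$. Elliptic regularity bounds $Z_1$ and its derivatives for $y\le2$. For $y\ge2$ they are bounded by Fourier expansion in $\xi$, since finite energy excludes growing modes. Take $Z=cZ_0+Z_1$.

**The domain.** Start from a smooth bounded domain that coincides with $\{y>0\}$ in $(-2,2)^d$. Choose disjoint closed balls $B_k\subset(-1,1)^{d-1}\setminus\{0\}$ converging to $0$. Choose smooth $0\le\zeta_k\le1$, supported in $B_k$ and equal to $1$ on a smaller open ball $B_k'$. Replace the flat piece by the graph of
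$$\sum_{k\ge1}k^{-1}\rho_k\,\zeta_k(x')\cos(x_1/\rho_k).$$
The numbers $\rho_k\le2^{-k}$ will be chosen below, subject to $\rho_k\|\nabla\zeta_k\|_\infty\le1$. The summands have disjoint supports and $C^1$ norms $O(1/k)$. The resulting domain $\Omega$ is therefore $C^1$.

**The test functions.** Fix $k$, and put $\epsilon=1/k$, $\rho=\rho_k$, $\lambda=\rho^{-3}$ and $R=\rho^{3/4}$. Constants may now depend on $k$, but not on any $\rho_j$ or on $p$. Fix $\zeta\in C_c^\infty(B_k'\times(-1,1))$ equal to $1$ near some point of $B_k'\times\{0\}$.

Let $P(y)=e^{-y/\sqrt2}\sin(y/\sqrt2)$, so that $P''''=-P$ and $P(0)=0$. Solve the cell problem with $g=-\nu_y\,P'(\rho y/R)$. These data are bounded in every $C^j$, uniformly in $\rho$. Put
$$u_0(x)=R\,P(y/R)+\rho\,Z(x_1/\rho,y/\rho).$$
On $\Gamma\cap\operatorname{supp}\zeta$ we have $\partial_\nu u_0=0$ and $u_0=\rho\,q(x_1/\rho)$, where
$$q(\xi)=\frac R\rho P\Big(\frac{\epsilon\rho}R\cos\xi\Big)+Z(\xi,\epsilon\cos\xi).$$
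Because $P(0)=0$, the function $q$ is bounded in every $C^j$, uniformly in $\rho$.

Let $F(x)=y/\rho-\epsilon\cos(x_1/\rho)$, a local defining function of $\Gamma$. Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=0$ and $\psi'(0)=1$. Put
$$u=\zeta u_0+u_1,\qquad u_1=-\rho\,q(x_1/\rho)\,\psi(F)\,\frac{\nabla F\cdot\nabla\zeta}{|\nabla F|^2}.$$
Then $|\nabla^ju_1|\lesssim\rho^{2-j}$, and $\partial_\nu u_1=-u_0\,\partial_\nu\zeta$ on $\Gamma$. Thus $u\in C^\infty(\overline\Omega)$ and $\partial_\nu u=0$, so $u\in D(A)$.

The first summand of $u_0$ is annihilated by $\lambda+\Delta^2$. The second is biharmonic and of size $O(\rho)$. All derivatives of $u_0$ of order at most three are $O(\rho^{-2})$. Hence $(\lambda+\Delta^2)u=O(\rho^{-2})$ in $\Omega$. On $\Gamma$ we have $u=O(\rho)$, so $\lambda u-\partial_\nu\Delta u=O(\rho^{-2})$. Therefore
$$\|(\lambda+A)u\|_p\lesssim\rho^{-2}.$$
For small $\rho$ we have $|u|\gtrsim R$ where $\zeta=1$ and $R<y<2R$. So $\|u\|_p\gtrsim R^{1+1/p}$, and
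$$\frac{\lambda\|u\|_p}{\|(\lambda+A)u\|_p}\ge c_k\,\rho^{-1}R^{1+1/p}=c_k\,R^{\frac1p-\frac13}.$$
Choose $\rho_k$ so small that the right side is at least $k$ for all $p\ge3+1/k$. Then (6.1) fails for every $p>3$. ∎

### Part (b)

We may assume that $\Omega$ coincides with $\{y>0\}$ near $0$. Use polar coordinates $x_1=r\sin\theta$, $y=r\cos\theta$, with $|\theta|<\pi/2$. Functions of $(x_1,y)$ are extended constantly in the other variables.

**The coefficient.** Fix $a\in(2/p,1)$. The function $\cos(a\theta)\cos((2-a)\theta)$ takes both signs. So there is an even, positive, two-valued function $\alpha(\theta)$ with
$$\int_{-\pi/2}^{\pi/2}\alpha^{-1}\cos(a\theta)\cos((2-a)\theta)\,d\theta=0 .\tag{6.2}$$
Use this coefficient near $0$, and either of its values elsewhere.

For $s\in\mathbb C\setminus\mathbb Z$ let $g_s\in W^{2,\infty}(-\frac\pi2,\frac\pi2)$ be the unique solution of
$$g_s''+s^2g_s=\alpha^{-1}\cos((s-2)\theta),\qquad g_s'(\pm\pi/2)=0 .$$
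It is even and nonzero. Multiplying the equation for $s=a$ by $\cos(a\theta)$ and using (6.2) gives $g_a(\pm\pi/2)=0$. The pair
$$(v_s,w_s)=\big(r^sg_s(\theta),\ r^{s-2}\cos((s-2)\theta)\big)$$
satisfies, in the half-plane and away from the origin,
$$\alpha\Delta v=w,\qquad\Delta w=0,\qquad\partial_\nu v=0 .\tag{6.3}$$

**Removing the singularity.** Let $m(s)=s\sin(\pi s)e^{s^2}$. The Green function of the problem for $g_s$ is
$$\frac{\cos\big(s(\min\{\theta,\theta'\}+\frac\pi2)\big)\cos\big(s(\max\{\theta,\theta'\}-\frac\pi2)\big)}{s\sin(\pi s)}.$$
Hence $m(s)g_s$ is entire with values in $W^{2,\infty}$, and it has Gaussian decay in vertical strips. Define
$$(v_*,w_*)=\frac1{2\pi i\,m(a)}\int_{\operatorname{Re}s=3/2}\frac{m(s)}{s-a}\,(v_s,w_s)\,ds .$$
This pair solves (6.3).

Shifting the contour to the right shows that $v_*$, $w_*$ and their derivatives up to order two are $O(r^n)$ as $r\to0$, for every $n$. Shifting it to the left shows that $v_*-v_a$, $w_*-w_a$ and their gradients are $O(r^{-n})$ as $r\to\infty$.

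Since $g_a(\pm\pi/2)=0$, we have $|v_a|\lesssim yr^{a-1}$. Consequently $v_*$ and $\partial_\nu w_*$ belong to $L^p$ on the line $y=0$. With $\ell_1=\max\{1,y\}$ we also get
$$\ell_1^{-1}|v_*|+|\nabla v_*|+\ell_1|w_*|+\ell_1^2|\nabla w_*|\lesssim(1+r)^{a-1}.\tag{6.4}$$

**The contradiction.** For large $\lambda>0$ put
$$U_0=(u_0,w_0),\qquad u_0(x)=(\rho/R)^a\,v_*(x/\rho),\qquad w_0(x)=(\rho/R)^a\rho^{-2}\,w_*(x/\rho).$$
Let $\eta(x)=\zeta(x/R)$, where $\zeta\in C_c^\infty(B(0,1))$ equals $1$ near $0$. On the support of $\eta$, (6.4) gives $|u_0|\lesssim1$ and $\ell|JU_0|\lesssim R^{-1}(r/R)^{a-1}$. So the commutator in (2.3), formed with $U_0$, satisfies $\|h_\eta\|\lesssim R^{d/2-2}$.

Let $f=1_\Gamma\,\eta\,(\lambda u_0-\partial_\nu w_0)$. Then
$$\|f\|_p\lesssim\lambda(\rho/R)^a(\rho R^{d-2})^{1/p}.$$
Put $u=(\lambda+A)^{-1}f$ and $U=(u,\alpha\Delta u)$. By (2.2), (2.3) and (6.3),
$$\mathcal B(\eta U_0-U,\Phi)=\langle h_\eta,J\Phi\rangle+\lambda\int_\Omega\eta u_0\bar\varphi\,dx=O(R^{d/2-2})\,\|J\Phi\| .$$
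Lemma 2.2 gives $\|\ell^{-2}(\eta u_0-u)\|\lesssim R^{d/2-2}$. Rescaling to the upper unit half-ball $B^+$,
$$\int_{B^+}\max\{\rho/R,y\}^{-4}\,\big|\zeta(x)u_0(Rx)-u(Rx)\big|^2dx\lesssim1 .\tag{6.5}$$

As $\lambda\to\infty$, we have $u_0(Rx)\to v_a(x)$ pointwise. If (6.1) held, then also
$$\|u(R\,\cdot)\|_{L^p(B^+)}\lesssim R^{-d/p}(\rho/R)^a(\rho R^{d-2})^{1/p}=R^{(a-2/p)/3}\longrightarrow0 .$$
Fatou's lemma, applied to (6.5) along a subsequence, would give $\int_{B^+}y^{-4}|\zeta v_a|^2<\infty$. This is false, because $y\le r$, $g_a\ne0$ and $\int_0^1r^{2a-3}dr=\infty$. ∎

## 7. Proof of Theorem 3

Here $\gamma$ is arbitrary.

**The upper bound.** By the semigroup law it suffices to treat small $t$. Let $\|f\|_2=1$ and $\lambda=1/t$. Put
$$u_j=(tA)^je^{-tA}f,\qquad w_j=\alpha\Delta u_j,\qquad U_j=(u_j,w_j).$$
The spectral theorem gives $\|(\lambda+A-\gamma1_\Gamma)u_j\|_2\lesssim\lambda$. By (2.1), (2.2) and Lemma 2.2, $\|JU_j\|\lesssim\lambda^{1/2}$ for $0\le j\le d$. By (F1),
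$$\Delta u_j=w_j/\alpha,\qquad\partial_\nu u_j=0,\qquad\Delta w_j=\lambda u_{j+1},\qquad\beta\,\partial_\nu w_j=\gamma u_j-\lambda u_{j+1}.$$

Fix $x_0\in\overline\Omega$ and put $r=\ell(x_0)/4$. Then $r^4\lambda\le1$. If $Q_r$ meets $\Gamma$, then $\ell(x_0)=\rho$, so also $r^3\lambda\le1$. For $0\le k\le d$ define
$$\frac1{p_k}=\frac{d-k}{2d},\qquad M_k=\sum_{j=0}^{d-k}\big\||u_j|+r^2|w_j|\big\|_{L^{p_k}(Q_{2^{-k}r},\,m_r)},\qquad M=r^{2-d/2}\lambda^{1/2}.$$
By (F2), $M_0\lesssim M$. Apply Lemma 4.1, with radius $2^{-k-1}r$, to $u_j$ and to $r^2w_j$. The gradient terms are $O(M)$, and the equations above give $M_{k+1}\lesssim M_k+M$. Hence
$$M_d\lesssim M\lesssim\lambda^{1/2}\max\{R^{2-d/2},\rho^{2-d/2}\}=\lambda^{s_d}.$$
Since $p_d=\infty$ and $x_0$ is arbitrary,
$$\|e^{-tA}f\|_\infty\lesssim t^{-s_d},\qquad\|\Delta e^{-tA}f\|_{L^\infty(\Omega)}\lesssim\rho^{-2}t^{-s_d}\le t^{-s_d-1}.$$

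**Hölder continuity.** By (F4), $\|e^{-tA}f\|_{C^{\varkappa_0}}\lesssim t^{-s_d-1}$. Interpolating with the sup bound gives
$$\|e^{-tA}f\|_{C^{\epsilon\varkappa_0}}\lesssim t^{-s_d-\epsilon}\qquad(0<\epsilon<1,\ 0<t\le1).$$
For $t\ge1$, the same norm of $e^{-t(A+\omega)}f$ is $O(e^{-t})$. Now $(A+\omega)^{-s}f$ is a constant multiple of $\int_0^\infty t^{s-1}e^{-t(A+\omega)}f\,dt$. If $s>s_d+\epsilon$, this integral converges in $C^{\epsilon\varkappa_0}(\overline\Omega)$. This proves the embedding.

**Optimality.** Let $\mathcal N(\lambda)$ be the number of eigenvalues of $A$ that are at most $\lambda$. We claim that, for large $\lambda$,
$$\mathcal N(\lambda)\gtrsim\lambda^{2s_d}.\tag{7.1}$$
Disjoint interior bumps of radius $R$ and the min–max principle give $\mathcal N(C\lambda)\gtrsim R^{-d}=\lambda^{d/4}$.

Next choose at least $c\rho^{1-d}$ disjoint balls of radius $2\rho$ centred on $\Gamma$. In each, take a standard cutoff equal to $1$ on the concentric ball of radius $\rho$. Every $v$ in the span of these cutoffs satisfies $\|\nabla v\|^2\lesssim\rho^{-1}\|v\|_\Gamma^2$.

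Put $h=\epsilon\rho$ and $u=(1-h^2\Delta_N)^{-1}v\in V$. The spectral theorem gives
$$\|u-v\|\le h\|\nabla v\|,\qquad\|\nabla(u-v)\|\le\|\nabla v\|,\qquad\|\Delta u\|\le h^{-1}\|\nabla v\| .$$
By (F2), $\|u-v\|_\Gamma^2\lesssim h\|\nabla v\|^2\lesssim\epsilon\|v\|_\Gamma^2$. For a small fixed $\epsilon$ it follows that $\|u\|_\Gamma\ge\frac12\|v\|_\Gamma$, and then $\mathfrak a(u,u)\le C\rho^{-3}\|u\|_2^2$. The map $v\mapsto u$ is injective, so $\mathcal N(C\lambda)\gtrsim\rho^{1-d}=\lambda^{(d-1)/3}$. This proves (7.1).

An operator bounded from $\mathbb L^2$ to $\mathbb L^\infty$ is Hilbert–Schmidt on $\mathbb L^2$, with Hilbert–Schmidt norm at most $\mu(\overline\Omega)^{1/2}$ times that bound. Therefore
$$\|e^{-tA}\|_{\mathbb L^2\to\mathbb L^\infty}\gtrsim\mathcal N(1/t)^{1/2}\gtrsim t^{-s_d}$$
for small $t$. For the remaining $t\le1$, the lower bound follows by testing with one eigenfunction.

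Finally, suppose $D((A+\omega)^s)\subset\mathbb L^\infty$. By the closed graph theorem, $(A+\omega)^{-s}$ is bounded from $\mathbb L^2$ to $\mathbb L^\infty$, so it is Hilbert–Schmidt. This forces $\mathcal N(\lambda)=o(\lambda^{2s})$, and (7.1) gives $s>s_d$. ∎
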